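# The canonical Helmholtz functional of hard rods for any number of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Helmholtz functional $F[\rho]$ of one-dimensional hard rods was found by Percus in the grand-canonical ensemble. Its counterpart $F_N[\rho]$ at fixed particle number has been derived analytically for two rods in a small cavity, and is otherwise approximated or computed numerically. Here $F_N$ is determined for every $N$ and every cavity length. It is the increasing limit of explicit functionals built from the Percus solution, with an error bound independent of the density. The first of these is always correct to within $k_BT$. The difference $F_N-F$ lies between zero and its ideal-gas value. In units of $k_BT$ it equals $\frac12\ln(2\pi V)+O(1/V)$, where $V$ is the grand-canonical variance of the particle number at the same density. For large $V$, the fields that generate the density in the two ensembles agree pointwise to the same order. The error constants are absolute, so a known saddle-point approximation is proved for arbitrarily dense and inhomogeneous profiles. An exact formula as elementary as that of Percus is shown not to exist.

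## I. Introduction

Classical density functional theory (DFT) describes an inhomogeneous fluid through one functional of its local density, the Helmholtz functional, which does not depend on the external field [1,2]. Few such functionals are known exactly. The most influential is that of Percus for hard rods [3], and it belongs to the grand-canonical ensemble. A fluid in a closed pore, or one evolving under a dynamics that conserves particles, calls for the canonical functional instead.

Lutsko [4] compared the foundations of DFT in the two ensembles and solved several canonical models. The most difficult was that of two rods of length $\sigma$ in a cavity of length $3\sigma<L<4\sigma$. The solution is implicit, but as $L\to3\sigma$ it closely resembles the Percus functional. This leaves open what happens for more rods or longer cavities, and how far the resemblance goes.

Other work bears on these questions. Corrections to grand-canonical density profiles go back to Lebowitz and Percus [5] and were developed by González *et al.* [6]. White *et al.* [7,8] proposed the saddle-point approximation $F_N\approx F+\frac12k_BT\ln(2\pi V)$ and supported it by simulation and a formal expansion. De las Heras and Schmidt [9] extracted canonical averages from grand-canonical calculations, and de las Heras *et al.* [10] evaluated $F_N$ by a numerical iteration, without an error bound. On the rigorous side, Chayes, Chayes and Lieb [11] studied the existence of the field that generates a given density. Jex, Lewin and Madsen [12] gave universal bounds in each ensemble and noted that $F\le F_N$. For noninteracting sites, fixing $N$ gives the rejective sampling of statistics, where estimates governed by the variance are due to Hájek [13].

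The present work differs in giving results for hard rods that hold uniformly in the density, for every $N$ and every cavity. Section II recalls the Percus solution and derives an interlacing property of the zeros of the partition function. Section III obtains sharp bounds on $F_N-F$ (Result 1) and constructs the exact functional with an explicit error bound (Result 2). Section IV proves the saddle-point formula and its analogue for the field (Result 3), and then returns to small cavities. Section V compares the two ensembles in the light of these results.

## II. Hard rods in the two ensembles

### A. Notation

Both $k_BT$ and the thermal wavelength are set to one. Positions are written as subscripts and functional dependence in square brackets. The field $\phi$, which includes the walls and the chemical potential, enters through the weight $w_x=e^{-\phi_x}$. Weights and densities are nonnegative and integrable, and vanish outside a bounded interval of arbitrary length. Integrals without limits run over the line. Every constant implied by $O(\cdot)$ is absolute: it does not depend on $N$, $\sigma$, the cavity, the field, the density or the position.

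The partition functions and the distribution of the particle number $n$ are

$$
Z_n[w]=\int_{x_{i+1}-x_i\ge\sigma}w_{x_1}\cdots w_{x_n}\,dx_1\cdots dx_n,\qquad
\Xi[w]=\sum_{n\ge0}Z_n[w],\qquad p_n[w]=\frac{Z_n[w]}{\Xi[w]}, \tag{1}
$$

with $Z_0=1$. The local density is $\rho^C[w]$ in the canonical ensemble (C) of $N\ge1$ rods and $\rho^G[w]$ in the grand-canonical ensemble (GC). For any density, put

$$
v_x[\rho]=1-\int_{x-\sigma}^x\rho_y\,dy,\qquad r_x[\rho]=\frac{\rho_x}{v_x[\rho]}. \tag{2}
$$

The window $(x-\sigma,x)$ holds at most one centre, so $v_x$ is the probability that it is empty. Exchanging the order of integration gives, for integrable $g$,

$$
\int\rho_x\Big(\int_x^{x+\sigma}g_y\,dy\Big)dx=\int g_x\,(1-v_x[\rho])\,dx. \tag{3}
$$

### B. Definitions

Let $\int\rho=N$ and $\int\rho|\ln\rho|<\infty$. The Helmholtz functionals are

$$
\begin{aligned}
F_N[\rho]&=\sup_w\Psi[w],\qquad \Psi[w]\equiv\int\rho\ln w-\ln Z_N[w],&&\text{(C)}\\
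F[\rho]&=\sup_w\Big\{\int\rho\ln w-\ln\Xi[w]\Big\},&&\text{(GC)}
\end{aligned}\tag{4}
$$

where $\int\rho|\ln w|<\infty$. Setting $w=0$ wherever $\rho=0$ can only increase these expressions, so this will be assumed.

The relative entropies of two equilibrium states are

$$
\begin{aligned}
K_C(w',w)&=\int\rho^C[w']\ln\frac{w'}{w}-\ln\frac{Z_N[w']}{Z_N[w]},&&\text{(C)}\\
K_G(w',w)&=\int\rho^G[w']\ln\frac{w'}{w}-\ln\frac{\Xi[w']}{\Xi[w]}.&&\text{(GC)}
\end{aligned}\tag{5}
$$

Both are nonnegative by the Gibbs inequality. A field that generates $\rho$ therefore attains the supremum in Eq. (4), which then agrees with the definition in Ref. [4]. Moreover, $K_G$ is the relative entropy of the two number distributions plus the average over $n$ of the canonical relative entropies. Keeping only the term $n=N$ gives

$$
K_G(w',w)\ge p_N[w']\,K_C(w',w). \tag{6}
$$

The density is called *admissible* if, in addition, $v_x[\rho]>0$ for all $x$. This includes the canonical density in every bounded field in a cavity with $L>(N+1)\sigma$, because $N$ rods then fit outside any window. Densities for which $v$ vanishes somewhere are treated in Appendix B.

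### C. The grand-canonical solution

Let $Q_x(z)$ and $R_x(z)$ be the grand partition functions, with weight $zw$, of rods centred to the right and to the left of $x$, respectively. Classifying configurations by the leftmost rod gives

$$
Q_x(z)=Q_y(z)+z\int_x^y w_t\,Q_{t+\sigma}(z)\,dt,\qquad x\le y. \tag{7}
$$

At $z=1$,

$$
\rho^G_x=\frac{R_{x-\sigma}\,w_x\,Q_{x+\sigma}}{\Xi},\qquad v_x[\rho^G]=\frac{R_{x-\sigma}\,Q_x}{\Xi}. \tag{8}
$$

Thus $r=r[\rho^G]$ satisfies $r_x=w_xQ_{x+\sigma}/Q_x=-\partial_x\ln Q_x$, and so

$$
\ln w_x=\ln r_x+\int_x^{x+\sigma}r_y\,dy,\qquad \ln\Xi[w]=\int r. \tag{9}
$$

Conversely, take an admissible $\rho$ and define $w$ by Eq. (9) with $r=r[\rho]$. Then $\exp\int_x^\infty r$ is the solution of Eq. (7) at $z=1$. Both $\rho^G[w]$ and $\rho$ therefore solve the Volterra equation $\rho_x=r_x(1-\int_{x-\sigma}^x\rho)$, so they coincide. With Eq. (3), this gives the weight and functional of Percus [3] in one-sided form:

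$$
W_x[\rho]=r_x[\rho]\exp\Big(\int_x^{x+\sigma}r_y[\rho]\,dy\Big),\qquad
F[\rho]=\int\rho_x\big(\ln r_x[\rho]-1\big)\,dx. \tag{10}
$$

The variance $V$ of the particle number is also determined by the density. Let $D$ denote $z\,\partial_z$ at $z=1$ under $w\to zw$, and put $h_x=D\ln(zQ_{x+\sigma}/Q_x)$, so that $Dr=rh$. Applying $D$ to Eq. (9) gives the linear Volterra equation

$$
h_x+\int_x^{x+\sigma}r_yh_y\,dy=1. \tag{11}
$$

Multiply it by $D\rho^G_x$, integrate, and use $\rho^G=rv$ and $Dv_x=-\int_{x-\sigma}^xD\rho^G$. The result is

$$
V=\int D\rho^G=\int h\,(D\rho^G-r\,Dv)=\int\rho^G h^2. \tag{12}
$$

### D. The distribution of the particle number

The following is a continuum version of the argument of Heilmann and Lieb [14]; see also Chudnovsky and Seymour [15]. Fix $z$ with $0<\arg z<\pi$. The claim is that, whenever $x\le y\le x+\sigma$,

$$
Q_x\ne0,\qquad Q_y\ne0,\qquad 0\le\arg(Q_x/Q_y)\le\arg z .
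$$

It holds for large $x+y$, where $Q_x=Q_y=1$. Suppose that it holds for all pairs with sum at least $a$, and let $x+y\ge a-\sigma$. For $x\le t\le y$ the hypothesis covers the pair $(y,t+\sigma)$. Hence $Q_y\neq0$, and $zQ_{t+\sigma}/Q_y$ has argument in $[0,\arg z]$. By Eq. (7),

$$
\frac{Q_x}{Q_y}=1+\int_x^yw_t\,\frac{zQ_{t+\sigma}}{Q_y}\,dt .
$$

The sector is a convex cone of opening less than $\pi$, so the right side lies in it and is nonzero. This proves the claim.

The polynomial $Q_x$ has nonnegative coefficients and $Q_x(0)=1$. All its zeros are therefore negative:

$$
\frac{Q_x(z)}{Q_x(1)}=\prod_{j\geq1}b_j(z),\qquad b_j(z)=1-q_j+q_jz,\qquad 0<q_j<1. \tag{13}
$$

In other words, the number of rods is distributed as a sum of independent Bernoulli variables.

The claim gives more. The real rational function $Q_y/Q_x$ has nonpositive imaginary part in the upper half-plane, so its poles are simple with positive residues. It also lies in $(0,1]$ for $z>0$. With $q_0=0$ and $b_0=1$, its partial fraction expansion reads

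$$
\frac{Q_y(z)}{Q_y(1)}=\frac{Q_x(z)}{Q_x(1)}\sum_{j\ge0}\frac{\pi_j}{b_j(z)},\qquad \pi_j\ge0,\quad\sum_j\pi_j=1. \tag{14}
$$

Thus *moving a wall inward by at most $\sigma$ deletes at most one, randomly chosen, Bernoulli variable*. By reflection, the same holds for $R$. Taking $y=x+\sigma$ gives

$$
h_x=\sum_j\pi_j(1-q_j)\in(0,1]. \tag{15}
$$

Call a weight *matched* if $\int\rho^G[w]=N$. Since $p_0>0$, the polynomial $\Xi[zw]$ then has degree greater than $N$. By Newton's inequalities for polynomials with real zeros, $n!\,p_n$ is log-concave, and hence so is $p_n$. There is thus an $s>0$ with $n!\,p_n\le N!\,p_Ns^{n-N}$ for all $n$. For a matched weight and any $u>0$, Jensen's inequality gives

$$
1\le\sum_np_nu^{n-N}\le N!\,p_N\,(su)^{-N}e^{su}.
$$

Choosing $su=N$ yields a coefficient inequality of the kind used by Gurvits [16]:

$$
p_N[w]\ge e^{-c_N},\qquad c_N\equiv\ln\frac{N!\,e^N}{N^N}\le1+\tfrac12\ln N. \tag{16}
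$$

Let $H=-\sum_np_n\ln p_n$. For a matched weight with $\langle|n-N|\rangle\le a$, one also has

$$
-\ln p_N\le H\le\mathcal H(a)\equiv(1+a)\ln(1+a)-a\ln\frac a2. \tag{17}
$$

The first inequality is Jensen's, applied to the concave sequence $\ln p_n$. For the second, the geometric distribution maximizes the entropy of $|n-N|$ at given mean, and the sign of $n-N$ adds at most $a\ln2$. Since $n-N$ is an integer, one may always take $a=V$.

## III. Exact results

### A. Bounds on the Helmholtz functional

Fix an admissible $\rho$ and put $w^{(0)}=W[\rho]$. In this section $p_n$ and $H$ without an argument refer to $w^{(0)}$, so they are functionals of $\rho$.

Every weight in Eq. (4) is positive on the same set as $w^{(0)}$, so its polynomial $\Xi[zw]$ has the same degree, which exceeds $N$. It can therefore be matched by a constant factor, and this leaves $\Psi$ unchanged. The definitions give

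$$
\Psi[w]=F[\rho]-K_G(w^{(0)},w)-\ln p_N[w]. \tag{18}
$$

Taking $w=w^{(0)}$ shows that $F_N\ge F-\ln p_N$. Applying Eq. (16) to an arbitrary matched $w$ shows that $F_N\le F+c_N$.

For a second upper bound, let $\rho_{[n]}$ be the density of $n$ rods with weight $w^{(0)}$, so that $\sum_np_n\rho_{[n]}=\rho$. Concavity of $\ln Z_n[w]$ in $n$, followed by the Gibbs inequality for each $n$, gives

$$
\begin{aligned}
\ln Z_N[w]&\ge\sum_np_n\ln Z_n[w]\ge\sum_np_n\Big\{\ln Z_n[w^{(0)}]+\int\rho_{[n]}\ln\frac w{w^{(0)}}\Big\}\\
&=-H-F[\rho]+\int\rho\ln w .
\end{aligned}
$$

Hence $\Psi[w]\le F+H$. Finally, Melbourne and Tkocz [17] proved that every log-concave distribution on the integers satisfies $H<1-\ln\max_np_n$. These bounds are summarized as follows.

**Result 1.** *For every $N$ and every admissible density,*

$$
-\ln p_N\;\le\;F_N[\rho]-F[\rho]\;\le\;\min\{c_N,H\},\qquad H<1-\ln p_N. \tag{19}
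$$

The constant $c_N$ is the difference between the two ideal-gas functionals [4], and it cannot be lowered. Indeed, as $\sigma\to0$ at fixed $\rho$, one has $W[\rho]\to\rho$ in $L^1$, $Z_N\to N^N/N!$ and $\Xi\to e^N$. Thus $-\ln p_N\to c_N$.

### B. Existence of the field

Every admissible density is generated by a field in the canonical ensemble. To see this, take a maximizing sequence of matched weights with $\Psi[w]\ge F[\rho]$. Put $r'=r[\rho^G[w]]$ and $u=r'/r[\rho]$. Equations (3), (9), (16) and (18) give

$$
\int\rho\,(u-1-\ln u)=K_G(w^{(0)},w)\le c_N .
$$

Since $u-\ln u\ge(u+|\ln u|)/4$, the integrals $\int\rho u$ and $\int\rho|\ln u|$ are bounded along the sequence. So is $\int r'=\int\rho u/v[\rho]$, because $v[\rho]$ has a positive minimum. Write $w=\rho e^f$. By Eq. (9),

$$
f_x=\ln u_x-\ln v_x[\rho]+\int_x^{x+\sigma}r'_y\,dy,
$$

so $\int\rho|f|$ and $\int\rho e^f$ are bounded as well.

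By the theorem of Komlós [18], any $L^1$-bounded sequence has a subsequence whose arithmetic means converge almost everywhere to an integrable function. Call this limit $f^*$. The means obey the same two bounds, and they remain maximizing because $\Psi$ is concave in $f$. The bound on $\int\rho e^f$ makes their positive parts uniformly integrable. Fatou's lemma, applied to their negative parts and to $Z_N$, then shows that $w^*=\rho e^{f^*}$ is a maximizer. Stationarity under bounded variations of $f^*$ gives

$$
\rho^C[w^*]=\rho,\qquad F_N[\rho]-\Psi[w]=K_C(w^*,w). \tag{20}
$$

If $w$ is another maximizer and $g=\ln(w^*/w)$, then $\sum_{i=1}^Ng_{x_i}$ equals a constant $c$ on almost all allowed configurations. There are allowed configurations of $N+1$ rods, and on almost all of them every $g_{x_i}$ must equal $c/N$. A rod at any other position $x$ excludes at most two of these rods, so $N-1$ of them complete it to an allowed configuration. Hence $g_x=c/N$ too, and the field is unique up to a constant. From now on $w^*$ is taken to be matched.

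### C. The Helmholtz functional for any number of rods

Starting from $\rho^{(0)}=\rho$, define

$$
\begin{gathered}
w^{(k)}=W[\rho^{(k)}],\qquad P_k=p_N[w^{(k)}],\qquad
\rho^{(k+1)}=\rho^{(k)}+P_k\big(\rho-\rho^C[w^{(k)}]\big),\\
F^{(k)}[\rho]=\int\rho\ln w^{(k)}-\ln Z_N[w^{(k)}].
\end{gathered}\tag{21}
$$

No equation has to be solved at any stage. The map $W$ is given by Eq. (10). The coefficients of $Q$ and $R$, and with them $Z_N$ and $\rho^C$, follow from Eq. (7) and its reflection by successive integrations. The first member is $F^{(0)}=F-\ln p_N$.

Equation (21) replaces the $N$-particle part of a grand-canonical density by the target density. It is the expectation-maximization step for truncated data [19], made explicit by the Percus solution. The estimate below adapts the mirror-descent analysis of that method [20].

First, the sequence is well defined. The difference $\rho^{(k)}-P_k\rho^C[w^{(k)}]$ is the contribution of the particle numbers $n\ne N$. It is nonnegative and has mass at most $1-P_k$ in any window. Hence

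$$
\int\rho^{(k+1)}=N,\qquad P_k\rho\le\rho^{(k+1)}\le\rho^{(k)}+\rho,\qquad v[\rho^{(k+1)}]\ge P_k\,v[\rho]>0 .
$$

Every $\rho^{(k)}$ is therefore admissible, every $w^{(k)}$ is matched, and $P_k\ge e^{-c_N}$.

Next, Eq. (5) gives, for any $w$,

$$
\Psi[w]-F^{(k)}=\int\big(\rho-\rho^C[w^{(k)}]\big)\ln\frac w{w^{(k)}}-K_C(w^{(k)},w),
$$

$$
\int\big(\rho^{(k+1)}-\rho^{(k)}\big)\ln\frac w{w^{(k)}}=K_G(w^{(k)},w)-K_G(w^{(k+1)},w)+K_G(w^{(k+1)},w^{(k)}).
$$

Multiplying the first identity by $P_k$ and using the second,

$$
\begin{aligned}
P_k\big(\Psi[w]-F^{(k)}\big)={}&K_G(w^{(k)},w)-P_kK_C(w^{(k)},w)\\
&-K_G(w^{(k+1)},w)+K_G(w^{(k+1)},w^{(k)}).
\end{aligned}\tag{22}
$$

For $w=w^{(k+1)}$, Eqs. (6) and (22) give

$$
P_k\big(F^{(k+1)}-F^{(k)}\big)\ge K_G(w^{(k+1)},w^{(k)})\ge0 .
$$

Subtract this inequality from Eq. (22) at $w=w^*$, and drop the term in $K_C$:

$$
P_k\big(F_N-F^{(k+1)}\big)\le K_G(w^{(k)},w^*)-K_G(w^{(k+1)},w^*).
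$$

The right side telescopes. Summing over the first $k$ steps and using monotonicity,

$$
k\,e^{-c_N}\big(F_N-F^{(k)}\big)\le K_G(w^{(0)},w^*)\le c_N-(F_N-F)\le c_N-\big(F_N-F^{(k)}\big).
$$

The middle inequality follows from Eqs. (16) and (18), and the last from $F^{(k)}\ge F$. This proves the following.

**Result 2.** *For every $N$ and every admissible density, the explicit functionals (21) increase to the exact canonical Helmholtz functional, and*

$$
0\le F_N[\rho]-F^{(k)}[\rho]\le\frac{c_N}{1+k\,e^{-c_N}},\qquad k=0,1,2,\dots \tag{23}
$$

*In addition, $F_N[\rho]-F^{(k)}[\rho]<1$ for all $k\geq0$, by Eq. (19).*

For $k\geq1$ the bound is at most $e\sqrt N(1+\frac12\ln N)/k$, whatever the density and the cavity. By Eq. (20), it also bounds the relative entropy of the exact $N$-body distribution with respect to that generated by $w^{(k)}$.

### D. Comments on closed forms

Suppose that the density is confined to wells, each too narrow to hold two rods, and that any two wells either exclude each other completely or do not interact. Let $N_i$ be the occupancies. The partition functions depend only on the integrals $e_i$ of $w$ over the wells. At fixed $e_i$ the best weight in well $i$ is $e_i\rho/N_i$, so

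$$
F_N[\rho]=\int\rho\ln\rho+\sup_{e}\Big\{\sum_iN_i\ln\frac{e_i}{N_i}-\ln Z_N(e)\Big\}, \tag{24}
$$

and likewise for $F$. The same formula holds for small cavities in any dimension. Narrow wells at spacing $3\sigma/4$ reproduce the chains of overlapping cavities of Ref. [4]. The results for $F_N-F$ therefore apply to such chains with any number of cavities and particles.

Equation (24) also shows why the exact result cannot be as simple as that of Percus. Take $N=5$ and ten equal, noninteracting wells. Let the density be uniform in each, with occupancy $t/5$ in five of them and $1-t/5$ in the others. The Percus functional is then an elementary function of $t$. By symmetry and concavity, $F_5$ equals a constant plus $\sup_s\{t\ln s-\ln Z(s)\}$, where

$$
Z(s)=\sum_{k=0}^5\binom5k^2s^k=(1+s)(s^4+24s^3+76s^2+24s+1).
$$

Thus $s(t)=\exp(dF_5/dt)$ solves the quintic $sZ'(s)-tZ(s)=0$. This polynomial is linear in $t$ with coprime coefficients, so it is irreducible over $\mathbb C(t)$.

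Its specialization at $1/t=0$ is $Z$. The roots of the quartic factor satisfy $s+1/s=-12\pm\sqrt{70}$, so they generate the square roots of $210\mp24\sqrt{70}$. The product of these two conjugate numbers is $3780$, which is not a square in $\mathbb Q(\sqrt{70})$. The splitting field of $Z$ therefore has degree 8.

The Galois group of the quintic over $\mathbb Q(t)$ thus has order divisible by 5 and by 8, and must be $S_5$. The monodromy group is a transitive normal subgroup, so it is not solvable. But a function built from finitely many arithmetic operations, radicals, exponentials, logarithms, derivatives and indefinite integrals has a solvable monodromy group [21]. *Hence $F_5(t)$ has no such expression.*

## IV. Hard rods in a cavity

### A. Large cavities: the local density

Although no elementary exact formula exists, a simple one becomes accurate when the particle number fluctuates strongly. The following local limit estimate is proved in Appendix A. If $S$ is a sum of independent Bernoulli variables with variance $V\ge1$, and $m$ is an integer with $|m-\langle S\rangle|\le2$, then

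$$
\Pr(S=m)=(2\pi V)^{-1/2}\big(1+O(1/V)\big). \tag{25}
$$

Let $w$ be any matched weight whose variance $V$ exceeds a sufficiently large absolute constant. Let $A_x$ be the probability that $n=N$ given that the window $(x-\sigma,x)$ is empty. Let $B_x$ be the same probability given a rod at $x$. Then

$$
v_x[\rho^C]=v_x[\rho^G]\,\frac{A_x}{p_N},\qquad \rho^C_x=\rho^G_x\,\frac{B_x}{p_N}. \tag{26}
$$

Given an empty window, the particle number is a Bernoulli sum $S_0$ with generating function proportional to $R_{x-\sigma}Q_x$. Given a rod at $t$ inside the window, the generating function is proportional to $zR_{t-\sigma}Q_{t+\sigma}$. By Eq. (14), the latter is a mixture of distributions obtained from $S_0$ by deleting at most two variables and adding one particle. Each of these has a mean within $1$, and a variance within $\frac12$, of those of $S_0$. The distribution of $n$ is a mixture of all these cases, so

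$$
|\langle S_0\rangle-N|\le1,\qquad |\operatorname{Var}S_0-V|\le1 .
$$

Now use Eq. (14) with $y=x+\sigma$, and let $S_j$ be $S_0$ with the $j$th variable of $Q_x$ deleted. Then $B_x=\sum_j\pi_j\Pr(S_j=N-1)$, whereas for every $j$

$$
A_x=(1-q_j)\Pr(S_j=N)+q_j\Pr(S_j=N-1).
$$

It follows that

$$
B_x-A_x=\sum_j\pi_j(1-q_j)\big\{\Pr(S_j=N-1)-\Pr(S_j=N)\big\}.
$$

Each $S_j$ has its mean in $[N-2,N+1]$ and variance $V+O(1)$. Equation (25) therefore applies to every probability here, and also to $p_N$. With Eq. (15), it gives $B_x-A_x=O(h_xV^{-3/2})$. Equation (26) becomes

$$
\frac{\rho^C_x}{\rho^G_x}=1+O\Big(\frac1V\Big),\qquad
\frac{r_x[\rho^C]}{r_x[\rho^G]}=\frac{B_x}{A_x}=1+O\Big(\frac{h_x}V\Big). \tag{27}
$$

The first estimate shows that the correction of Refs. [5,6] is small uniformly in the field and the position. In the second, the factor $h_x$ is essential. It compensates for the growth of $r$ near close packing.

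### B. Large cavities: the field and the Helmholtz functional

Return to a fixed admissible $\rho$. Let $v,r,h,V$ belong to the grand-canonical state of $w^{(0)}$, and suppose that $V$ is large. Let $\rho^*,r^*,h^*,V^*$ belong to the grand-canonical state of $w^*$.

Since $\Psi[w^*]\ge\Psi[w^{(0)}]$, Eq. (18) implies

$$
p_N[w^*]\le p_N[w^{(0)}]=O(V^{-1/2}).
$$

By Eq. (17), $V^*$ must then also be large. Applying Eq. (25) to both weights gives $V^*\ge V/2$.

The canonical density of $w^*$ is $\rho$. Equation (27) for $w^*$ therefore reads

$$
\rho\le2\rho^*,\qquad r^*=r\,(1+\delta),\qquad \delta_x=O(h^*_x/V^*).
$$

By Eq. (9), the difference between the two fields is

$$
f_x\equiv\ln\frac{w^*_x}{w^{(0)}_x}=\ln(1+\delta_x)+\int_x^{x+\sigma}r_y\delta_y\,dy. \tag{28}
$$

Here $r\delta=O(r^*h^*/V^*)$, and $\int_x^{x+\sigma}r^*h^*\le1$ by Eqs. (11) and (15). Hence $f_x=O(1/V)$ uniformly in $x$.

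This pointwise bound alone does not control the free energy, because $N$ can be much larger than $V$. Put $\tilde\rho=\rho^C[w^{(0)}]$ and $\tilde v=v[\tilde\rho]$. The Gibbs inequality gives

$$
F_N-F^{(0)}=\int\rho f-\ln\frac{Z_N[w^*]}{Z_N[w^{(0)}]}\le\int(\rho-\tilde\rho)f .
$$

Inserting Eq. (28) and using Eq. (3) and $rv=\rho$,

$$
\int(\rho-\tilde\rho)f=\int(\rho-\tilde\rho)\big\{\ln(1+\delta)-\delta\big\}+\int\delta\,(r\tilde v-\tilde\rho). \tag{29}
$$

Equation (27), now for $w^{(0)}$, gives $\rho-\tilde\rho=O(\rho/V)$ and $r\tilde v-\tilde\rho=O(\rho h/V)$. Equation (12), the bound $\rho\le2\rho^*$ and the Cauchy–Schwarz inequality give

$$
\int\rho\,(h^*)^2\le2V^*,\qquad \int\rho\,hh^*\le\sqrt{2VV^*}.
$$

The two terms in Eq. (29) are therefore $O(1/(VV^*))$ and $O(1/\sqrt{VV^*})$, so $F_N-F^{(0)}=O(1/V)$. Finally, Eq. (25) gives

$$
F^{(0)}-F=-\ln p_N=\tfrac12\ln(2\pi V)+O(1/V).
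$$

For bounded $V$, the same estimates of the free energy follow from Eqs. (17) and (19) by enlarging the constant. The outcome is as follows.

**Result 3.** *There are absolute constants $C$ and $V_0$ such that, for every $N$ and every admissible density,*

$$
\Big|F_N[\rho]-F[\rho]-\tfrac12\ln\big(2\pi V[\rho]\big)\Big|\le\frac C{V[\rho]},\qquad
0\le F_N[\rho]-F^{(0)}[\rho]\le\frac C{V[\rho]}, \tag{30}
$$

*where $V[\rho]$ is given by Eqs. (11) and (12). If $V[\rho]\ge V_0$, the additive constant in the canonical field $\phi^*$ that generates $\rho$ can be chosen so that*

$$
\Big|\phi^*_x+\ln r_x[\rho]+\int_x^{x+\sigma}r_y[\rho]\,dy\Big|\le\frac C{V[\rho]} \tag{31}
$$

*for almost every $x$ with $\rho_x>0$.*

The first estimate in Eq. (30) is the formula of White *et al.* [7], now with a uniform error bound. Its order cannot be improved. In the limit $\sigma\to0$, one has $V\to N$ and

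$$
F_N-F\to c_N=\tfrac12\ln(2\pi N)+\frac1{12N}+\cdots .
$$

### C. Small cavities

If $L\le(N+1)\sigma$, then $Z_n=0$ for $n>N$. It follows that $z^{-N}\Xi[zw]$ decreases to $Z_N[w]$ as $z\to\infty$. The two suprema in Eq. (4) are then equal, so

$$
F_N[\rho]=F[\rho]\qquad\text{for }L\le(N+1)\sigma. \tag{32}
$$

This explains the resemblance found in Ref. [4] for $N=2$ and $L=3\sigma$. The two end pieces of the Percus integral that are absent from the canonical expression there each equal the constant $\frac12$. The different limits of integration thus do not reflect a difference between the ensembles.

Next let $L=(N+1)\sigma+\Delta$ with $0<\Delta<\sigma$, and let $\rho$ be admissible. Let $m$ be its mass within a distance $\Delta$ of the leftmost accessible position. At most $N+1$ rods fit, and every configuration of $N+1$ rods has a centre in that interval. Since the mean number is $N$, it follows that $\langle|n-N|\rangle=2p_{N+1}\le2m$. Equations (17) and (19) give

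$$
0\le F_N[\rho]-F[\rho]\le\mathcal H(2m). \tag{33}
$$

The right side is $O(m\ln(1/m))$ for small $m$. This extends the small-$\Delta$ limit of Ref. [4] to every $N$, with an explicit error bound.

## V. Conclusions

The canonical Helmholtz functional of hard rods has been obtained for any number of particles and any cavity as a uniformly convergent limit of explicit functionals. Up to a controlled remainder, the two ensembles compare as follows:

$$
\begin{aligned}
F_N[\rho]&=\int\rho_x\Big(\ln\frac{\rho_x}{v_x[\rho]}-1\Big)dx+\frac12\ln\Big(2\pi\int\rho_xh_x^2\,dx\Big)+O\Big(\frac1{V[\rho]}\Big),&&\text{(C)}\\
F[\rho]&=\int\rho_x\Big(\ln\frac{\rho_x}{v_x[\rho]}-1\Big)dx.&&\text{(GC)}
\end{aligned}
$$

The expansion parameter is the inverse variance of the particle number, not $1/N$. When the variance is small, the Percus functional is itself accurate, since $0\le F_N-F\le\mathcal H(V)$. At no density do the two functionals differ by more than they do for an ideal gas. For hard rods, this gives a quantitative justification for using the grand-canonical functional in closed systems. The constants $C$ and $V_0$ have not been evaluated, whereas the bounds (19), (23) and (33) are explicit.

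The uniformity of these results is special to one dimension. In the plane, place one small cavity at the origin and three at a distance $0.9\sigma$ from it, $120^\circ$ apart. Give the central cavity occupancy $0.44$ and each of the others $0.52$, for a total of two particles. A grand-canonical state has these occupancies, since $0.44+0.52<1$. No two-particle state does, because a disk at the centre excludes all others. Thus $F$ is finite and $F_2$ is infinite, and any extension to higher dimensions must restrict the class of densities.

## Appendix A: The local limit estimate

This is the standard Fourier argument. Let $S$ have Bernoulli parameters $q_j$, put $s_j=q_j(1-q_j)$, and let $\chi(t)=\langle e^{it(S-\langle S\rangle)}\rangle$. Then

$$
\Pr(S=m)=\frac1{2\pi}\int_{-\pi}^{\pi}\operatorname{Re}\big\{\chi(t)\,e^{it(\langle S\rangle-m)}\big\}\,dt .
$$

The $j$th factor of $\chi$ has squared modulus $1-4s_j\sin^2(t/2)$, so $|\chi(t)|\le e^{-2Vt^2/\pi^2}$. The range $|t|>V^{-1/3}$ therefore contributes $O(e^{-2V^{1/3}/\pi^2})$.

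The absolute central moments of order at least two of the $j$th variable are at most $s_j$. For $|t|\le1$, Taylor expansion thus gives

$$
\ln\chi(t)=-\tfrac12Vt^2+O(Vt^4)+i\,O(V|t|^3),
$$

where both $O$ terms are real. The phase enters the integrand only through its cosine. For $|t|\le V^{-1/3}$ the integrand is therefore

$$
e^{-Vt^2/2}\big\{1+O(t^2+Vt^4+V^2t^6)\big\}.
$$

Integration gives Eq. (25).

## Appendix B: Densities that are not admissible

If $v_x[\rho]<0$ for some $x$, both functionals are infinite. To see this, multiply $w$ by $e^\lambda$ in that window. The partition functions grow by at most a factor $e^\lambda$, while $\int\rho\ln w$ grows by $\lambda(1-v_x)$.

Suppose instead that $v[\rho]\ge0$. Choose any admissible $\rho'$, if necessary in a larger interval. Then $\rho^\epsilon=(1-\epsilon)\rho+\epsilon\rho'$ is admissible for $0<\epsilon\le1$.

Convexity gives $\limsup_{\epsilon\to0}F_N[\rho^\epsilon]\le F_N[\rho]$. Using $w+\gamma\rho'$ as a trial weight for $\rho^\epsilon$, and letting first $\epsilon$ and then $\gamma$ tend to zero, gives the reverse inequality for the lower limit. Thus $F_N[\rho]=\lim_{\epsilon\to0}F_N[\rho^\epsilon]$, and the same argument applies to $F$.

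The function $\rho\ln(\rho/v)$ is jointly convex and lower semicontinuous, and it is at least $\rho-v\ge-1$. By convexity and Fatou's lemma, the Percus integral in Eq. (10) passes to the same limit. Consequently $F\le F_N\le F+c_N$ holds for these densities too, and $F_N$ is finite exactly when the Percus integral is. Since Eq. (23) is uniform in the density, $F_N[\rho]$ is the limit of $F^{(k)}[\rho^\epsilon]$ as $k\to\infty$ and $\epsilon\to0$ together.
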